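\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumitem,hyperref}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\CC}{\mathbb C}
\newcommand{\KK}{\mathbb K}
\newcommand{\MM}{\mathbb M}
\newcommand{\VV}{\mathbb V}
\newcommand{\EE}{\mathbb E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{\mathcal D}
\newcommand{\cC}{\mathcal C}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\q}{\mathfrak q}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
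\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Separation of multiplicities in unitary branching rules]
{Generic determinants and separation of\\ multiplicities in unitary branching rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a connected real reductive group and let $H\subset G$ be a connected compact subgroup. The algebra $U(\g)^H$ acts on the multiplicity spaces of the restriction to $H$ of every irreducible unitary representation of~$G$. We prove that there is a number $r$, depending only on $G$ and~$H$, with the following property: on every nonzero finite-dimensional multiplicity space, the determinant of the generic element of $U(\g)^H$ of degree at most $r$ is an irreducible polynomial, and this polynomial determines both the representation of $G$ and the $H$-type. Consequently, for every countable set of irreducible unitary representations of $G$ there is one Hermitian element of $U(\g)^H$ all of whose eigenspaces are irreducible $H$-modules. This gives missing label operators for the $K$-types of an arbitrary real reductive group, and orthonormal bases of Gelfand--Tsetlin type in its irreducible unitary representations.
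\end{abstract}

\maketitle

\section{Introduction}

A branching rule for a pair of groups $H\subset G$ tells how many times each irreducible representation of $H$ occurs in a given irreducible representation of~$G$. If these multiplicities are at most one, then the decomposition itself is canonical. Otherwise a second question arises: how can the isomorphic summands be told apart? The traditional proposal, which goes back to Racah~\cite{Ra} and is known as the \textit{missing label problem}, is to distinguish them by eigenvalues of $H$-invariant elements of the enveloping algebra of~$G$.

Let $G$ be a connected real reductive group, compact or not, with complexified Lie algebra~$\g$. Let $K$ be a maximal compact subgroup of $G$ and let $H\subset K$ be a connected closed subgroup. For an irreducible unitary representation $\pi$ of $G$ and a dominant weight $\mu$ of~$H$, let $M(\pi,\mu)$ be the corresponding multiplicity space. We consider those spaces $M(\pi,\mu)$ that are nonzero and finite-dimensional. Finiteness is automatic in the two principal situations: when $H=K$ and when $G$ is compact. By results of Harish-Chandra~\cite{HC} and Lepowsky and McCollum~\cite{LM}, the algebra $A=U(\g)^H$ acts irreducibly on $M(\pi,\mu)$. Hence each single multiplicity space can be split by an element of $A$ of sufficiently high degree. The difficulty is that the multiplicities are unbounded in general, whereas one wants a fixed operator that serves for all of them.

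Our starting point is the paper of Avdeev and Petukhov~\cite{AP1}, continued in~\cite{AP2}. It treats families of finite-dimensional representations for which no label is missing. By a theorem of Vinberg and Kimelfeld~\cite{VK}, the representations realized in sections of line bundles on a flag variety are all multiplicity free for $H$ exactly when the complexification of $H$ acts spherically on that variety. Avdeev and Petukhov compute the resulting branching rules and propose to go on to non-spherical actions, where multiplicities appear. The main cases in which the literature provides labels are the following:
\begin{enumerate}[label=\textup{(C\arabic*)}]
\item multiplicity free restrictions, such as those underlying the bases of Gelfand and Tsetlin~\cite{GT};
\item some pairs of small rank, notably $(\mathrm{SU}_3,\mathrm{SO}_3)$ (see~\cite{BM,JMPW,JZ});
\item $G$ is compact and $H$ is the centralizer of a torus, by means of shift of argument subalgebras (see~\cite{FFR,HKRW});
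\item $H$ is embedded diagonally in $G=H\times\ldots\times H$, by means of Gaudin subalgebras (see~\cite{MTV,Ry}).
\end{enumerate}
Cases (C2)--(C4) concern finite-dimensional representations and rely on explicit operators that are special to the pair.

The main goal of this paper is to treat all irreducible unitary representations of all groups~$G$. Let $A_r\subset A$ be the subspace of elements of degree at most~$r$, and consider the polynomial
\[
D_{\pi,\mu}(a)=\det\bigl(\left.a\right|_{M(\pi,\mu)}\bigr),\qquad a\in A_r.
\]
Its degree is the multiplicity, and the number of its variables does not depend on $\pi$ and~$\mu$. Our main result, Theorem~\ref{thm_main}, asserts that \textit{there is $r=r(G,H)$ for which all the polynomials $D_{\pi,\mu}$ are irreducible and pairwise distinct}. This is an analogue of the theorem of Frobenius on the group determinant~\cite{Fr}, with a fixed finite-dimensional space $A_r$ in place of the group algebra.

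It follows that, given any countable set of irreducible unitary representations, one Hermitian element of $A$ of bounded degree separates all their multiplicities (Theorem~\ref{thm_labels}). For instance, one element of $U(\g)^K$ distinguishes all the $K$-types, with their multiplicities, in all the discrete series representations of~$G$. One also obtains orthonormal eigenbases adapted to an arbitrary chain of connected compact subgroups (Corollary~\ref{crl_bases}).

Irreducibility of a module does not by itself imply irreducibility of such a determinant. For example, a generating space of Hermitian matrices may have no element with a simple eigenvalue~\cite{La}. Klep and Vol\v{c}i\v{c}~\cite{KV} and Helton, Klep, and Vol\v{c}i\v{c}~\cite{HKV} showed that this defect disappears if one allows matrix coefficients of large size, but the size depends on the module. The point of Theorem~\ref{thm_main} is its uniformity.

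We now describe the method. Suppose that for every $r$ some determinant is reducible. Gaussian elimination with monic polynomials as pivots transfers the factorizations to matrices over~$A$. In an ultraproduct of the multiplicity spaces, a factor then behaves like the determinant of a submodule that is not really there. It assigns a nonnegative integral ``dimension'' to every subspace that can be defined by operators of bounded degree. We apply this dimension to Ext spaces from equivariant $\cD$-modules on the flag variety of~$\g$, and take a minimal support on which it does not vanish. This support admits no nonconstant invariant rational function, so it contains a dense orbit. This leads to a holonomic module, and by a theorem of Kitagawa~\cite{Ki} the corresponding Ext space has bounded dimension. On a space of bounded dimension all operators are available, and there two complementary factors cannot coexist.

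Several devices in the proof are borrowed. The Ore property of monic polynomials over a Noetherian ring is due to Resco, Small, and Stafford~\cite{RSS}. Linearization of rational expressions is standard in the theory of skew fields~\cite{Co}. Our dimension function is a relative of the Sylvester rank functions of~\cite{Sch}, and the use of $*$-regular subalgebras of ultraproducts of matrix algebras is familiar from the theory of $L^2$-invariants, see~\cite{Ja}.

Three questions remain open. The proof gives no estimate for~$r$, and the labels that it produces are generic rather than explicit. Unitarity is used in an essential way, and we do not know whether Theorem~\ref{thm_main} holds for all irreducible Harish-Chandra modules. Finally, we do not decide whether $A$ always contains a commutative subalgebra with as many independent generators as the classical count of missing labels predicts.

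The paper is organized as follows. Notation is fixed in \S\,\ref{sect_notation}, and \S\,\ref{sect_prelim} collects the facts that we need from representation theory. In \S\,\ref{sect_partial}, we study factors of determinants in ultraproducts. The main theorem is stated in \S\,\ref{sect_main}, where its consequences are deduced. The geometric part of the argument occupies \S\,\ref{sect_geometry}, and the proof is completed in \S\,\ref{sect_proof}.

\section{Notation and conventions}\label{sect_notation}

Throughout the paper, $G$ is a connected Lie group whose Lie algebra is reductive and whose derived subgroup has finite center. We fix a maximal compact subgroup $K\subset G$ and a connected closed subgroup $H\subset K$. Gothic letters denote complex or complexified Lie algebras. In the complexification $H_\CC$ of $H$ we fix a Borel subgroup and a maximal torus $T$ in it, the latter being the complexification of a maximal torus of~$H$.

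Notation:

$\Lambda^+(H)$ is the set of dominant weights of $H$;

$R_H(\mu)$ is the simple $H$-module with highest weight $\mu$;

$\widehat G$ is the set of classes of irreducible unitary representations of $G$;

$V_\pi$ is the space of $K$-finite vectors of $\pi\in\widehat G$;

$U(\g)$ is the enveloping algebra, with filtration $U_r(\g)$ and center $Z(\g)$;

$A=U(\g)^H$ and $A_r=A\cap U_r(\g)$;

$u\mapsto u^*$ is the antilinear anti-involution of $U(\g)$ that equals $-1$ on the real Lie algebra of $G$;

$\Mat_n(S)$ is the set of $n\times n$ matrices with entries in $S$;

$x\oplus y$ is the block diagonal matrix with blocks $x$ and $y$;

$x^+$ is the Moore--Penrose inverse of a map $x$ between finite-dimensional Hilbert spaces.

Scalars are identified with scalar matrices. A \textit{projection} is a Hermitian idempotent. If $M$ is a finite-dimensional $A$-module and $x\in\Mat_n(A)$, then $\det_M x$ is the determinant of $x$ acting on~$M^n$.

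By theorems of Harish-Chandra, $V_\pi$ is a simple $\g$-module with an infinitesimal character and finite $K$-multiplicities, and it determines~$\pi$. The element $u^*$ acts on $V_\pi$ as the adjoint of~$u$.

For a finite direct sum $V$ of modules $V_\pi$, we let $M(V,\mu)\subset V$ be the space of highest weight vectors for $H$ of weight~$\mu$. We put $M(\pi,\mu)=M(V_\pi,\mu)$ and
\[
\Sigma(G,H)=\{(\pi,\mu)\in\widehat G\times\Lambda^+(H)\mid 0<\dim M(\pi,\mu)<\infty\}.
\]

\section{Preliminaries}\label{sect_prelim}

\subsection{Multiplicity spaces}

The algebra $\gr A=S(\g)^H$ is commutative and finitely generated. Hence $A\otimes F$ is left Noetherian for every field $F\supset\CC$.

If $(\pi,\mu)\in\Sigma(G,H)$, then all $H$-multiplicities of $V_\pi$ are finite. Indeed, $V_\pi$ is a quotient of $(U(\g)\otimes R_H(\mu))\otimes_A M(\pi,\mu)$, and each isotypic component of $U(\g)\otimes R_H(\mu)$ is a finitely generated right $A$-module, since modules of covariants are finitely generated.

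\begin{lemma}\label{lemma_compression}
For every $s$ there is $s'$ with the following property. Let $V$ be a finite direct sum of modules $V_\pi$, suppose that $M=M(V,\mu)$ is finite-dimensional, and let $e$ be the orthogonal projection of $V$ onto~$M$. Then for every $u\in U_s(\g)$ the operator $\left.eu\right|_M$ is the action of an element of $A_{s'}$.
\end{lemma}

\begin{proof}
Put $R=R_H(\mu)$ and let $v\in R$ be a highest weight vector of length~$1$. Identify the $\mu$-isotypic component of $V$ with $R\otimes M$. Compression to this component is an $H$-equivariant map $c\colon U(\g)\to\End R\otimes\End M$, and $c(uy)=c(u)y$ for $y\in U(\h)$. In terms of the partial trace, $\left.eu\right|_M=\tr_R(c(u)\,vv^*)$.

In this formula we may replace $vv^*$ by its component $y_0$ in the sum of those isotypic components of $\End R$ whose types are dual to the types occurring in $U_s(\g)$. The map $U(\h)\to\End R$ is surjective, each isotypic component of $U(\h)$ is finitely generated over $Z(\h)$, and $Z(\h)$ acts on $R$ by scalars. Hence $y_0$ is the image of some $y\in U_{s''}(\h)$, where $s''$ depends only on~$s$.

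The expression $\tr_R c(uy)$ does not change when $uy$ is replaced by its average $a\in A_{s+s''}$ over~$H$. Thus $\left.eu\right|_M=(\dim R)\left.a\right|_M$.
\end{proof}

Combining the lemma with the Jacobson density theorem, we recover a classical fact (compare with~\cite{HC,LM}).

\begin{corollary}\label{crl_density}
If $(\pi,\mu)\in\Sigma(G,H)$, then $A$ maps onto $\End M(\pi,\mu)$. If also $(\pi',\mu)\in\Sigma(G,H)$ and $\pi'\ne\pi$, then $A$ maps onto $\End M(\pi,\mu)\oplus\End M(\pi',\mu)$.
\end{corollary}

\subsection{Localization}\label{subsec_localization}

Let $X$ be the full flag variety of~$\g$. For a weight $\lambda$ of $\g$, let $\cD_\lambda$ be the corresponding sheaf of twisted differential operators on~$X$. Its algebra of global sections is the quotient $U_\lambda$ of $U(\g)$ by the ideal generated by the kernel of the infinitesimal character~$\lambda$. We call $\lambda$ \textit{dominant} if $\langle\lambda,\alpha^\vee\rangle$ is not a negative integer for any positive root~$\alpha$. Every infinitesimal character has a dominant representative.

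The sheaves are parametrized so that, for dominant~$\lambda$, the functor $\Gamma=\Gamma(X,\cdot)$ is exact on quasi-coherent $\cD_\lambda$-modules~\cite{BB}. In this case $\Gamma(\cD_\lambda\otimes_{U_\lambda}N)=N$ for every $U_\lambda$-module~$N$. The cohomology spaces of a coherent $\cD_\lambda$-module are finitely generated over $U(\g)$, because the moment map $T^*X\to\g^*$ is proper. These facts hold over every algebraically closed field of characteristic zero. We refer to~\cite{HTT} for generalities on $\cD$-modules.

The variety $X$ is covered by the Weyl group translates of the big cell, which we call the \textit{charts}. Each chart is an affine space. Over a chart, the obvious section of the principal bundle over $X$ identifies $\cD_\lambda$ with the ordinary sheaf of differential operators, and the transition forms are affine functions of~$\lambda$. These trivializations represent the equivariant bornology of~\cite{Ki}. In particular, the restriction of a holonomic $\cD_\lambda$-module to a chart is a module over a Weyl algebra, and so it has a Bernstein multiplicity.

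\begin{theorem}[Kitagawa]\label{thm_Kitagawa}
Let $L\subset H_\CC$ be a connected reductive subgroup. For $j=1,2,\ldots$, let $\lambda_j$ be dominant, let $\cF_j$ be a holonomic $\cD_{\lambda_j}$-module such that $\Gamma(\cF_j)$ is a $(\g,L)$-module, and let $W_j$ be a $(\g,K)$-module of finite length. Suppose that the lengths of the $W_j$ and the Bernstein multiplicities of the $\cF_j$ on all charts are bounded. Then the dimensions of the relative homology spaces
$H_i(\g,L;\Gamma(\cF_j)\otimes W_j)$
are bounded.
\end{theorem}

This is the case $\g'=\g$ of~\cite[Theorem~7.18]{Ki}. Indeed, $(\Gamma(\cF_j))$ and $(W_j)$ are uniformly bounded families in the sense of that paper. The cited theorem then bounds the lengths of the homology spaces as $Z(\g)$-modules, and every simple $Z(\g)$-module has dimension~$1$.

\subsection{Ultraproducts}

We fix a nonprincipal ultrafilter on the set of indices $j=1,2,\ldots$ and say that a statement holds \textit{for almost all $j$} if the set of such $j$ belongs to the ultrafilter. The ultrapower $\KK$ of $\CC$ is an algebraically closed field containing~$\CC$. The ultraproduct of a sequence of complex vector spaces is a vector space over~$\KK$. It has finite dimension $m$ if and only if almost all the terms have dimension~$m$.

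Inner products, adjoints, Moore--Penrose inverses, determinants, ranks, and limits are taken termwise. Thus a rank is a nonnegative \textit{hyperinteger}, that is, the class of a sequence of nonnegative integers. An \textit{internal polynomial} on $\KK^l$ is the class of a sequence of complex polynomials in $l$ variables, with no bound on the degrees. Its degree and divisibility are understood termwise. It is determined by its values on~$\KK^l$.

\section{Partial determinants}\label{sect_partial}

\subsection{Passage to matrices}

\begin{proposition}\label{prop_elimination}
For all $n,s\ge1$ there is $r$ such that the following assertions hold for all nonzero finite-dimensional $A$-modules $M$ and~$M'$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\det_M$ is reducible on $A_r$, then it is reducible on $\Mat_n(A_s)$.
\item If $\det_M=\det_{M'}$ on $A_r$, then $\det_M=\det_{M'}$ on $\Mat_n(A_s)$.
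\end{enumerate}
\end{proposition}

\begin{proof}
For $n=1$ take $r=s$. For $n>1$ write the generic element of $\Mat_n(A_s)$ as
\[
x=\begin{pmatrix}a&b\\ c&d\end{pmatrix},
\]
where $a$ has size $1\times1$. Adjoin one more variable $z$ and put $d_0=z-d$. Let $F_0$ be the field generated by the coordinates of $b$ and~$d_0$. Then $F=F_0(z)$ is a purely transcendental extension of the field $F_1$ generated by the coordinates of $b$ and~$d$.

Since $A\otimes F_0$ is left Noetherian, there is a relation between rows
$bd_0^k=\sum_{l<k}u_l\,bd_0^l$ with $u_l\in A\otimes F_0$.
Put $f=z^k-\sum_{l<k}u_lz^l$. Each row $bz^l-bd_0^l$ is a left multiple of $z-d_0=d$. Hence $fb=hd$ for some row $h$ over $A\otimes F$. Multiplying $x$ on the left by $\left(\begin{smallmatrix}f&-h\\0&1\end{smallmatrix}\right)$, we get
\begin{equation}\label{eqn_elimination}
\det\nolimits_M f\cdot\det\nolimits_M x=\det\nolimits_M(fa-hc)\cdot\det\nolimits_M d.
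\end{equation}
The elements $\det_Mf$ and $\det_Md$ of $F$ are monic polynomials in~$z$, so they are nonzero. Choose $r$ so that $f$ and the entries of $h$ lie in $A_{r-s}\otimes F$, and so that (b) holds for matrices of size $n-1$. This choice does not depend on the modules. Now (b) follows from~\eqref{eqn_elimination}.

Suppose that $\det_M$ on $A_r$ is a product of two homogeneous polynomials of positive degree. The expression $fa-hc$ is $F$-linear in $(a,c)$. By~\eqref{eqn_elimination}, the nonzero polynomial $\det_Mx$ in the variables $(a,c)$ is reducible over~$F$. Then it is reducible over $F_1$, and (a) follows from the Gauss lemma.
\end{proof}

\subsection{Definition and basic properties}\label{subsec_definition}

Until the end of \S\,\ref{sect_partial}, we fix a sequence of nonzero finite-dimensional Hilbert spaces $M_j$ on which $A$ acts compatibly with~$*$. Let $\MM$ be the ultraproduct of the $M_j$, let $\EE$ be that of the algebras $\End M_j$, and let $\mathbb A\subset\EE$ be that of the images of~$A$. Let $\mathbb A_0\subset\mathbb A$ be the image of $A\otimes\KK$; it consists of the classes of sequences of bounded degree. All subalgebras of $\EE$ are assumed to contain~$\KK$.

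\begin{definition}
A \textit{partial determinant} on a subalgebra $S\subset\EE$ is a collection of maps $P\colon\Mat_n(S)\to\KK$, $n\ge1$, with the following properties:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $P(1)=1$ and $P(x\oplus1)=P(x)$;
\item for all $x_1,\ldots,x_l\in\Mat_n(S)$, the function $P(t_0+\sum t_ix_i)$ of $(t_0,\ldots,t_l)$ is an internal polynomial dividing $\det(t_0+\sum t_ix_i)$.
\end{enumerate}
\end{definition}

If $P$ is a partial determinant, then the complementary factors in (2) form another one, which we denote by $\det/P$.

\begin{lemma}\label{lemma_basic}
Let $P$ be a partial determinant on~$S$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $P(xy)=P(x)P(y)$. The value of $P$ on a block triangular matrix is the product of its values on the diagonal blocks.
\item For every idempotent $p\in\Mat_n(S)$ there is a hyperinteger $\delta(p)$ such that $0\le\delta(p)\le\rk p$ and $P(1+(t-1)p)=t^{\delta(p)}$.
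\item The function $\delta$ is additive on orthogonal idempotents. If $xy$ and $yx$ are idempotents, where $x,y$ are rectangular matrices over~$S$, then $\delta(xy)=\delta(yx)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The polynomial $P((1+sx)(1+ty))$ divides $\det(1+sx)\det(1+ty)$, so it is the product of a polynomial in $s$ and a polynomial in~$t$. Setting $s=0$ and $t=0$ in turn, we see that it equals $P(1+sx)P(1+ty)$. This proves multiplicativity, and hence invariance under conjugation. If $x$ is strictly block triangular, then $P(1+tx)$ divides $1$ and therefore equals~$1$. This proves (a).

The polynomial in (b) divides $t^{\rk p}$ and equals $1$ at $t=1$, whence (b). Additivity follows from (a). Finally, reducing $\left(\begin{smallmatrix}1&-tx\\y&1\end{smallmatrix}\right)$ to block triangular form in two ways gives $P(1+txy)=P(1+tyx)$.
\end{proof}

\subsection{Extension}

A $*$-subalgebra $\cR\subset\EE$ is said to be \textit{closed} if $b^+\in\Mat_n(\cR)$ for all $n$ and all Hermitian $b\in\Mat_n(\cR)$. In this case, for every rectangular matrix $x$ over $\cR$, the matrix $x^+=(x^*x)^+x^*$ and the projections onto the kernel and the image of $x$ have entries in~$\cR$.

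\begin{proposition}\label{prop_extension}
Every partial determinant $P$ on a $*$-subalgebra $S\subset\EE$ extends to a partial determinant on a closed $*$-subalgebra $\cR\supset S$. If $P^2=\det$ on~$S$, then the extension can be chosen so that $P^2=\det$ on~$\cR$.
\end{proposition}

\begin{proof}
By Zorn's lemma, it suffices to extend $P$ to the $*$-algebra $S'$ generated by $S$ and the entries of $b^+$, where $b$ is one Hermitian matrix over~$S$.

A \textit{realization} of $x\in\Mat_n(S')$ is a triple of matrices $\beta$, $\gamma(\varepsilon)$, $\eta$ over $S$ such that $\gamma(\varepsilon)$ is an affine function of $\varepsilon$, is invertible in the matrix algebra over $\EE$ for $\varepsilon>0$, and satisfies
\[
x=\lim_{\varepsilon\to+0}\beta\gamma(\varepsilon)^{-1}\eta .
\]
Matrices over $S$ have realizations with $\gamma=1$. The entries of $b^+$ have realizations because $b^+=\lim b(b^2+\varepsilon)^{-1}$. Sums are realized by using $\gamma_1\oplus\gamma_2$, and products by using $\left(\begin{smallmatrix}\gamma_1&-\eta_1\beta_2\\0&\gamma_2\end{smallmatrix}\right)$. Thus every matrix over $S'$ has a realization.

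Given realizations of $x_1,\ldots,x_l$, put $\gamma=\gamma_1\oplus\ldots\oplus\gamma_l$ and $\beta(t)=(t_1\beta_1,\ldots,t_l\beta_l)$, and let $\eta$ be the column formed by the $\eta_i$. For $\varepsilon>0$ consider
\[
F_\varepsilon(t_0,\ldots,t_l)=P(\gamma(\varepsilon))^{-1}\,
P\begin{pmatrix}t_0&\beta(t)\\-\eta&\gamma(\varepsilon)\end{pmatrix}.
\]
This internal polynomial divides $\det(t_0+\beta(t)\gamma(\varepsilon)^{-1}\eta)$ and equals $1$ at $(1,0,\ldots,0)$. So, for a fixed index~$j$, its values are products of some of the eigenvalues of $t_0+\beta(t)\gamma(\varepsilon)^{-1}\eta$, and they remain bounded as $\varepsilon\to0$. They are also rational in~$\varepsilon$. Hence $F_\varepsilon$ has a limit~$F$. The same applies to the complementary factor, so $F$ divides $\det(t_0+\sum t_ix_i)$.

The polynomial $F$ has two further properties. First, by Lemma~\ref{lemma_basic}(a), setting $t_i=0$ has the same effect as omitting the $i$th realization. Second, $F(t)$ depends only on the matrix $t_0+\sum t_ix_i$. Indeed, if a nonzero polynomial is invariant under translations along a subspace, then so are its divisors.

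For $l=1$ put $P(x_1)=F(0,1)$. Appending one more realization to a given list and using the two properties, we see that this value does not depend on the realization and that $F(t)=P(t_0+\sum t_ix_i)$ for every~$l$. This gives condition (2) of the definition.

For $x$ over $S$, Lemma~\ref{lemma_basic}(a) yields $P\left(\begin{smallmatrix}0&x\\-1&1\end{smallmatrix}\right)=P(x)$, so the new function extends the old one. The realization $(\beta\oplus1,\gamma\oplus1,\eta\oplus1)$ of $x\oplus1$ gives condition (1). Finally, the identity $P^2=\det$ passes to $F_\varepsilon$ and to its limit.
\end{proof}

\subsection{Definable spaces}\label{subsec_definable}

Let $\cR$ be a closed $*$-subalgebra of $\EE$ and let $P$ be a partial determinant on it. A \textit{definable space} is the image $W\subset\MM^n$ of a projection $p\in\Mat_n(\cR)$. A \textit{definable map} between such spaces is the restriction of a matrix over~$\cR$. Kernels and images of definable maps are definable, and we identify quotients with orthogonal complements. In this way definable spaces form an abelian category.

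Put $\delta(W)=\delta(p)$. By Lemma~\ref{lemma_basic}(c), this function is invariant under definable isomorphisms and additive on short exact sequences. We say that $W$ is \textit{null} if $\delta(W)=0$. Subspaces, quotients, and extensions of null spaces are null.

The next statement replaces the existence of eigenvectors.

\begin{proposition}\label{prop_pencil}
Let $f,g\colon W\to W'$ be definable maps. Suppose that $W$ is not null, while the kernel and the cokernel of $g$ are null. Then there is $t\in\KK$ such that the kernel of $f-tg$ is not null.
\end{proposition}

\begin{proof}
Replacing $W$ by the orthogonal complement of $\ker g$, we may assume that $g$ is injective. Let $p$ be the projection onto~$W$. For a definable endomorphism $y$ of $W$, extended by zero, put $P_W(y)=P(y+1-p)$. This function is multiplicative, and $P_W(sy)=s^{\delta(W)}P_W(y)$ for $s\in\KK$.

Put $x=g^+f$. The internal polynomial $P_W(t_0p+t_1x)$ is homogeneous of degree $\delta(W)>0$ and equals $1$ at $(1,0)$. Hence there is $t\in\KK$ such that $y=x-tp$ satisfies $P_W(y)=0$.

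Let $q$ be the projection onto the kernel of $y$ in~$W$. The operator $y^*y+q$ is invertible on $W$, and $y^*y=(y^*y+q)(p-q)$. Since $P_W(y^*y)=0$, we get $P(1-q)=P_W(p-q)=0$. This means that $\delta(q)>0$.

Finally, $y=g^+(f-tg)$. So $f-tg$ maps $\ker y$ into the kernel of $g^+$ in $W'$, which is the null space $\operatorname{coker}g$. Therefore $\ker(f-tg)$ is not null.
\end{proof}

\subsection{Projections of finite rank}

\begin{proposition}\label{prop_resolvent}
Let $\cR\supset\mathbb A_0$ be a closed $*$-subalgebra and let $p\in\Mat_n(\cR)$ be a projection of finite rank~$m$. Then $p\Mat_n(\mathbb A)p\subset\Mat_n(\cR)$.
\end{proposition}

\begin{proof}
Choose $s$ so that $\gr A$ is generated in degrees at most~$s$. By induction on the degree, $A$ is spanned by symmetrized products of elements of~$A_s$. By polarization, it is spanned by the powers $a^k$ with $a\in A_s$.

Fix $j$ and consider the operators $(1-a)^{-1}$ on $M_j$, where $a\in A_s$ is such that the inverse exists. They lie in the image of~$A$. Their span contains the Taylor coefficients $a^k$ of $(1-\tau a)^{-1}$, so it is the whole image of~$A$.

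Let $(p_j)$ represent~$p$. For almost all $j$ the space $p_j\Mat_n(A)p_j$ has dimension at most~$m^2$. Hence it is spanned by $m^2$ operators of the form $p_j(\sigma\otimes(1-a)^{-1})p_j$ with $\sigma\in\Mat_n(\CC)$ and $a\in A_s$. As $j$ varies, these operators give $m^2$ elements of $\Mat_n(\cR)$ that span $p\Mat_n(\mathbb A)p$ over~$\KK$.
\end{proof}

\section{The main theorems}\label{sect_main}

\subsection{Irreducibility of generic determinants}

For $(\pi,\mu)\in\Sigma(G,H)$, let $D_{\pi,\mu}$ denote the polynomial $\det_{M(\pi,\mu)}$ on~$A_r$.

\begin{theorem}\label{thm_main}
There is $r=r(G,H)$ such that the following assertions hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For every $(\pi,\mu)\in\Sigma(G,H)$, the polynomial $D_{\pi,\mu}$ on $A_r$ is irreducible.
\item If $(\pi,\mu),(\pi',\mu')\in\Sigma(G,H)$ and $D_{\pi,\mu}=D_{\pi',\mu'}$ on $A_r$, then $\pi=\pi'$ and $\mu=\mu'$.
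\end{enumerate}
\end{theorem}

The proof is given in \S\S\,\ref{sect_geometry},~\ref{sect_proof}. Note that each of the two assertions remains true when $r$ is increased.

\begin{remark}
If $G$ is compact, then the theorem says that
\[
\det\bigl(\left.a\right|_{V_\pi}\bigr)=\prod_{\mu}D_{\pi,\mu}(a)^{\dim R_H(\mu)},\qquad a\in A_r,
\]
is the factorization into irreducible polynomials. The factors correspond to the $H$-types of $\pi$, and their degrees are the multiplicities. The spherical actions of~\cite{AP1} correspond to the families in which all the factors are linear.
\end{remark}

\subsection{Separation of multiplicities}

\begin{theorem}\label{thm_labels}
Let $\Pi\subset\widehat G$ be a countable set and put $V=\bigoplus_{\pi\in\Pi}V_\pi$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Suppose that each $V_\pi$, $\pi\in\Pi$, has finite $H$-multiplicities, and let $r$ be as in Theorem~\textup{\ref{thm_main}}. Then, for every Hermitian $a\in A_r$ outside a set of Lebesgue measure zero, all eigenspaces of $a$ in $V$ are irreducible $H$-modules.
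\item Without any assumption on the multiplicities, there is a Hermitian $a\in U(\g)^H$ that is diagonalizable on $V$ and all of whose eigenspaces in $V$ are irreducible $H$-modules. Its degree is bounded in terms of $G$ and $H$ alone.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) By Theorem~\ref{thm_main}, the characteristic polynomials $D_{\pi,\mu}(t-a)$ are irreducible as polynomials in $(t,a)$, monic in~$t$, and pairwise distinct. So their discriminants and pairwise resultants with respect to $t$ are nonzero polynomials on~$A_r$. The Hermitian elements form a real form of $A_r$, and only countably many of these polynomials are involved. Hence almost every Hermitian $a$ has simple and pairwise disjoint spectra on the spaces $M(\pi,\mu)$ with $\pi\in\Pi$.

(b) Apply (a) to the pair $(G,K)$ and the set~$\Pi$, and then to the pair $(K,H)$ and the set~$\widehat K$. We obtain Hermitian elements $a_1\in U(\g)^K$ and $a_2\in U(\mathfrak k)^H$. They commute, and $V$ is the direct sum of their countably many joint eigenspaces, each of which is an irreducible $H$-module. For all real $\tau$ outside a countable set, these are the eigenspaces of $a_1+\tau a_2$.
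\end{proof}

Repeating the last step along a chain of subgroups, we obtain bases of Gelfand--Tsetlin type.

\begin{corollary}\label{crl_bases}
Let $K=H_1\supset H_2\supset\ldots\supset H_l=\{1\}$ be connected closed subgroups and let $\Pi\subset\widehat G$ be countable. There are commuting Hermitian elements $a_1\in U(\g)^K$ and $a_i\in U(\h_{i-1})^{H_i}$, $2\le i\le l$, of degrees bounded independently of~$\Pi$, such that for every $i$ the eigenspaces of $a_1+\ldots+a_i$ in $\bigoplus_{\pi\in\Pi}V_\pi$ are irreducible $H_i$-modules. In particular, each $V_\pi$, $\pi\in\Pi$, has an orthonormal joint eigenbasis, unique up to phases.
\end{corollary}

\begin{remark}
One may take for $\Pi$ the set of all representations occurring in $L^2(\Lambda\backslash G)$ for a cocompact lattice~$\Lambda$. Then the eigenspaces of the differential operator $a$ in Theorem~\ref{thm_labels}(b) are of the form $\Hom_G(\pi,L^2(\Lambda\backslash G))\otimes R_H(\mu)$, with one eigenvalue for each $H$-irreducible summand of~$\pi$.
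\end{remark}

\section{Definable spaces of finite dimension}\label{sect_geometry}

\subsection{The setting}\label{subsec_setting}

For every $j$, let $V_j$ be either a module $V_\pi$ or the sum of two such modules with the same infinitesimal character. Let $\mu_j\in\Lambda^+(H)$ have finite nonzero multiplicity in each summand of~$V_j$. We apply \S\,\ref{sect_partial} to the spaces $M_j=M(V_j,\mu_j)$. Fix a closed $*$-subalgebra $\cR\supset\mathbb A_0$ and a partial determinant on it. The goal of this section is the following result.

\begin{proposition}\label{prop_atom}
If $\MM$ is not null, then there is a definable space that is not null and has finite dimension over~$\KK$.
\end{proposition}

From now on, Lie algebras, algebraic groups, and the variety $X$ are taken over $\KK$, except when an index $j$ is fixed. We write $U=U(\g)\otimes\KK$. The ultraproduct $\VV$ of the $V_j$ is a $U$-module containing~$\MM$. Choose a dominant weight $\lambda_j$ representing the infinitesimal character of~$V_j$. The class $\lambda$ of $(\lambda_j)$ is dominant, and $\VV$ is a $U_\lambda$-module.

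For each simple root $\alpha$ of~$H$, the sequence $\langle\mu_j,\alpha^\vee\rangle$ either is constant for almost all $j$ or tends to infinity along the ultrafilter. Let $Q\subset H_\CC$ be the standard parabolic subgroup whose Levi subgroup $L\supset T$ has as simple roots those of the first kind. For almost all $j$ we can write $\mu_j=\xi_j+\nu_0$, where $\nu_0$ is a fixed $L$-dominant weight and $\xi_j$ is a character of~$L$. The sequence $(\xi_j)$ defines a character $\xi\colon\q\to\KK$. For every positive root $\alpha$ that is not a root of~$L$, we have $\langle\xi_j,\alpha^\vee\rangle\to+\infty$.

\subsection{A category of modules}

Let $\cC$ be the category of $U$-modules on which the operators $y-\xi(y)$, $y\in\q$, form the differential of a rational action of~$Q$. The letter $\nu$ will denote an $L$-dominant character of~$T$. Let $E_\nu$ be the simple $L$-module with highest weight~$\nu$. Put
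\[
\Delta_\nu=U(\h)\otimes_{U(\q)}(E_\nu\otimes\KK_\xi),\qquad Y_\nu=U\otimes_{U(\h)}\Delta_\nu,
\]
and let $y_\nu\in Y_\nu$ be the generating highest weight vector. Clearly, $Y_\nu\in\cC$.

\begin{lemma}\label{lemma_semisimple}
The $\h$-modules $\Delta_\nu$ are simple and have pairwise distinct infinitesimal characters. Every module in $\cC$ is, as an $\h$-module, a direct sum of such modules. Consequently, the $Y_\nu$ are projective in~$\cC$, and every finitely generated module in $\cC$ has a resolution by finite direct sums of them.
\end{lemma}

\begin{proof}
Suppose that $w(\xi+\nu+\rho)=\xi+\nu'+\rho$, where $w$ lies in the Weyl group of $H$ and $\rho$ is the half-sum of positive roots. Then $\xi_j-w\xi_j$ is constant for almost all~$j$. This forces $w$ to lie in the Weyl group of $L$, and then $\nu=\nu'$. Thus the infinitesimal characters are distinct. A nonzero submodule of $\Delta_\nu$ contains a highest weight vector, whose weight must then be $\xi+\nu$. So $\Delta_\nu$ is simple.

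A module in $\cC$ is the union of the $\h$-submodules generated by finite-dimensional $Q$-submodules. Each of them has a finite filtration with quotients of the form~$\Delta_\nu$. Splitting it by infinitesimal characters, we may assume that only one $\nu$ occurs. Then it is generated by its weight vectors of weight $\xi+\nu$, which are highest weight vectors, and so it is semisimple. The last assertion follows by adjunction, since $U$ is Noetherian.
\end{proof}

For each $\nu$, the weight $\xi_j+\nu$ is dominant for almost all~$j$. The space $\MM^\nu=\Hom_U(Y_\nu,\VV)$ is identified with the ultraproduct of the finite-dimensional spaces $M(V_j,\xi_j+\nu)$. In particular, $\MM^{\nu_0}=\MM$. The elements of $Z(\h)$ and of $\mathfrak t$ act on $\MM^\nu$ by scalars, and their adjoints act by the conjugate scalars. Hence:
\begin{enumerate}[label=\textup{(O)}]
\item a vector of $\VV$ is orthogonal to $\MM^\nu$ if it has a weight other than $\xi+\nu$, or if it lies in a copy of $\Delta_{\nu'}$ with $\nu'\ne\nu$.
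\end{enumerate}

Put $\VV'=U\MM$ and let $\VV''$ be the orthogonal complement of $\VV'$ in~$\VV$. Both are $U$-submodules, $\VV'\in\cC$, and $\VV'\cap\VV''=0$.

\begin{lemma}\label{lemma_summand}
For every $\nu$ we have $\MM^\nu=(\MM^\nu\cap\VV')\oplus(\MM^\nu\cap\VV'')$. Moreover, $\MM^\nu\cap\VV'=u_1\MM+\ldots+u_n\MM$ for some $u_1,\ldots,u_n\in U$.
\end{lemma}

\begin{proof}
Consider the sum of the images of all homomorphisms $Y_{\nu_0}\to Y_\nu$. As $U$ is Noetherian, this submodule is generated by finitely many highest weight vectors $w_1y_\nu,\ldots,w_ny_\nu$ of weight $\xi+\nu_0$, where $w_k\in U$. Note that $w_k\MM^\nu\subset\MM$.

Suppose that $m\in\MM^\nu$ is killed by all the $w_k$. Every homomorphism $Y_{\nu_0}\to Um$ lifts to $Y_\nu$ and is therefore zero. So $Um$ contains no copy of $\Delta_{\nu_0}$. By (O), $Um$ is orthogonal to $\MM$, that is, $m\in\VV''$.

Decompose $Y_{\nu_0}$ according to Lemma~\ref{lemma_semisimple} and further into weight spaces. Let $u_ky_{\nu_0}$ be the component of $w_k^*y_{\nu_0}$ in the space of highest weight vectors of weight $\xi+\nu$. By (O), for every $m_0\in\MM$ the vector $u_km_0$ is the orthogonal projection of $w_k^*m_0$ to~$\MM^\nu$.

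Put $W=\sum u_k\MM\subset\MM^\nu\cap\VV'$. If $m\in\MM^\nu$ is orthogonal to~$W$, then each $w_km\in\MM$ is orthogonal to $\MM$ and hence is zero. So $m\in\VV''$. Since $\MM^\nu$ is the sum of $W$ and its orthogonal complement, as one sees termwise, both assertions follow.
\end{proof}

\subsection{Ext spaces are definable}

For a tuple $u=(u_1,\ldots,u_n)$ of elements of~$U$, define $\beta_u\colon\MM^n\to\VV$ by $\beta_u(m_1,\ldots,m_n)=\sum u_km_k$. Let $u'$ be another tuple and let $w\in U$. By Lemma~\ref{lemma_compression}, the operator $\beta_{u'}^*w\beta_u$ is a matrix over~$\mathbb A_0$.

In particular, the image of $\beta_u^*\beta_u$ is a definable space, and $\beta_u$ maps it isomorphically onto $\sum u_k\MM$. If $w$ takes $\sum u_k\MM$ into $\sum u_k'\MM$, then the corresponding map of definable spaces is given by the matrix $(\beta_{u'}^*\beta_{u'})^+\beta_{u'}^*w\beta_u$ over~$\cR$.

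By Lemma~\ref{lemma_summand}, we may therefore regard $\Hom_U(Y_\nu,\VV')$ as a definable space. Every homomorphism $Y_{\nu'}\to Y_\nu$ is given by an element of $U$, so it induces a definable map. For a finitely generated $N\in\cC$, choose a resolution $Y_\bullet\to N$ as in Lemma~\ref{lemma_semisimple} and put
\[
\mathrm E^i(N)=H^i(\Hom_U(Y_\bullet,\VV')).
\]
The $\mathrm E^i$ are $\KK$-linear contravariant functors with values in definable spaces. Short exact sequences in $\cC$ give long exact sequences of definable spaces.

\subsection{Reduction to a holonomic module}

Let $\cC_X$ be the category of coherent $\cD_\lambda$-modules on $X$ equipped with a weakly $Q$-equivariant structure whose differential sends $y\in\q$ to the operator $y-\xi(y)$. The functor $\Gamma$ is exact and takes $\cC_X$ to finitely generated modules in~$\cC$. We write $\mathrm E^i(\cF)$ for $\mathrm E^i(\Gamma(\cF))$.

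Let $\cG$ be a $Q$-equivariant coherent $\mathcal O_X$-module. On $\cD_\lambda\otimes_{\mathcal O_X}\cG$, the differential of the $Q$-action and the operators $y-\xi(y)$ differ by $\cD_\lambda$-linear endomorphisms. Let $I(\cG)\in\cC_X$ be the quotient by the sum of their images. The functor $I$ is $\KK$-linear and right exact, and it commutes with restriction to $Q$-stable open subsets. Every $\cF\in\cC_X$ is a quotient of $I(\cG)$ for some $Q$-stable coherent $\mathcal O_X$-submodule $\cG\subset\cF$.

\begin{lemma}\label{lemma_holonomic}
If $\MM$ is not null, then there are a holonomic module $\cF\in\cC_X$ and $i\ge0$ such that $\mathrm E^i(\cF)$ is not null.
\end{lemma}

\begin{proof}
For $\cF_0=\cD_\lambda\otimes_UY_{\nu_0}$ we have $\Gamma(\cF_0)=U_\lambda\otimes_UY_{\nu_0}$. Hence $\mathrm E^0(\cF_0)=\MM$, which is not null. So there is a minimal closed $Q$-stable subset $Z\subset X$ that supports some $\cF\in\cC_X$ with some $\mathrm E^i(\cF)$ not null. Among the modules supported in~$Z$, choose $\cF$ so that $i$ is minimal. The long exact sequences give two properties of a morphism $\cF_1\to\cF_2$ between modules supported in~$Z$.
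\begin{enumerate}[label=\textup{(\arabic*)}]
\item If it is surjective, then $\mathrm E^i(\cF_2)\to\mathrm E^i(\cF_1)$ has null kernel. This follows from the minimality of~$i$.
\item If it is an isomorphism outside a proper closed $Q$-stable subset of~$Z$, then $\mathrm E^i(\cF_2)\to\mathrm E^i(\cF_1)$ has null kernel and null cokernel. This follows from the minimality of~$Z$.
\end{enumerate}

By (1), there is an equivariant coherent sheaf $\cG$ supported in $Z$ such that $\mathrm E^i(I(\cG))$ is not null. By (1) and the right exactness of~$I$, the function $\cG\mapsto\delta(\mathrm E^i(I(\cG)))$ is subadditive on short exact sequences of such sheaves. The irreducible components of $Z$ are $Q$-stable, and $\cG$ has a finite equivariant filtration in which every quotient is killed by the ideal of one of them. We conclude that $Z$ is irreducible, and we may assume that $\cG$ is an $\mathcal O_Z$-module.

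Suppose that there is a nonconstant $Q$-invariant rational function $\varphi$ on~$Z$. Let $\mathcal J\subset\mathcal O_Z$ be the ideal sheaf of its denominators. The two maps $\mathcal J\to\mathcal O_Z$ given by inclusion and by multiplication by $\varphi$ induce equivariant maps
\[
\iota,\ \chi\colon\mathcal J\otimes_{\mathcal O_Z}\cG\to\cG .
\]
The map $\iota$ is an isomorphism where $\varphi$ is regular. For every $t\in\KK$, the map $\chi-t\iota$ is an isomorphism where $\varphi$ is regular and differs from~$t$. These are dense open $Q$-stable subsets of~$Z$.

Put $g=\mathrm E^i(I(\iota))$ and $f=\mathrm E^i(I(\chi))$. By (2), the map $g$ and all the maps $f-tg$ have null kernels and null cokernels. Their common source $\mathrm E^i(I(\cG))$ is not null. This contradicts Proposition~\ref{prop_pencil}.

By Rosenlicht's theorem, $Z$ therefore contains a dense $Q$-orbit~$O$. Let $\kappa$ be the inclusion into $X$ of the complement of $Z\setminus O$. The operators from $\q$ preserve every $Q$-stable good filtration of~$\cF$, so their symbols vanish on the characteristic variety. Thus the characteristic variety of $\kappa^*\cF$ lies in the conormal bundle of~$O$, and $\kappa^*\cF$ is holonomic. Its direct image $\kappa_*\kappa^*\cF$ is then holonomic and belongs to~$\cC_X$. Applying (2) to the morphism $\cF\to\kappa_*\kappa^*\cF$, we find that $\mathrm E^i(\kappa_*\kappa^*\cF)$ is not null.
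\end{proof}

\subsection{Finiteness}

Proposition~\ref{prop_atom} follows from Lemma~\ref{lemma_holonomic} and the next lemma.

\begin{lemma}\label{lemma_finite}
If $\cF\in\cC_X$ is holonomic, then every $\mathrm E^i(\cF)$ has finite dimension over~$\KK$.
\end{lemma}

\begin{proof}
Put $N=\Gamma(\cF)$ and consider the beginning of its resolution,
\begin{equation}\label{eqn_resolution}
Y_{(i+1)}\to\ldots\to Y_{(1)}\to Y_{(0)}\to N\to0,
\end{equation}
where each $Y_{(k)}$ is a finite sum of modules~$Y_\nu$. By Lemma~\ref{lemma_summand}, $\mathrm E^i(\cF)$ is a direct summand of $H^i(\Hom_U(Y_\bullet,\VV))$. We shall bound the dimension of the latter space by specializing to the indices~$j$.

Choose a finitely generated $\CC$-subalgebra $S\subset\KK$ that contains the coordinates of $\lambda$ and $\xi$ and over which $\cF$ and the maps in~\eqref{eqn_resolution} are defined. Let $\cF_S$ be the resulting coherent model of~$\cF$. Sequences representing the generators of $S$ define homomorphisms $S\to\CC$ for almost all~$j$. A nonzero element of $S$ has nonzero image for almost all $j$, so we are free to invert finitely many such elements.

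The cohomology modules of $\cF_S$ are finitely generated over $U(\g)\otimes S$, and the higher ones vanish after extension of scalars to~$\KK$. Apply generic freeness~\cite[Lemma~2.6.3]{Di} to the graded modules associated with good filtrations. After inverting an element of~$S$, we obtain the following:
\begin{itemize}
\item $\cF_S$ is flat over $S$ and has no higher cohomology, so that the formation of its global sections commutes with specialization;
\item the model of~\eqref{eqn_resolution}, with last term the module of global sections of $\cF_S$, is an exact sequence of flat $S$-modules;
\item on each chart, $\cF_S$ has a filtration that is good for the Bernstein filtration and whose graded pieces are flat over~$S$.
\end{itemize}
Consequently, for almost all $j$ we get a holonomic $\cD_{\lambda_j}$-module $\cF_j$ whose Bernstein multiplicities on the charts do not depend on~$j$. We also get an exact sequence~\eqref{eqn_resolution} over $\CC$ that ends with $N_j=\Gamma(\cF_j)$. Its other terms $Y_{(k),j}$ are sums of the modules
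\[
Y_{\nu,j}=U(\g)\otimes_{U(\q)}E_{\xi_j+\nu}.
\]
As $\xi_j$ is a character of~$L$, all the terms are $(\g,L)$-modules. Only finitely many $\nu$ occur, so we may assume that all the weights $\xi_j+\nu$ are dominant for~$H$.

Let $\overline V_j$ be the complex conjugate of $V_j$, which is its contragredient module, and let $\mathfrak u$ be the nilradical of~$\q$. By Shapiro's lemma and the finiteness of $H$-multiplicities,
\[
H_k(\g,L;Y_{\nu,j}\otimes\overline V_j)^*\simeq\Hom_L(E_{\xi_j+\nu},H^k(\mathfrak u,V_j)).
\]
By Kostant's theorem~\cite{Ko}, for $k>0$ no highest weight of the $L$-module $H^k(\mathfrak u,V_j)$ is dominant for~$H$. So the right-hand side vanishes for $k>0$. For $k=0$ it equals $\Hom_\g(Y_{\nu,j},V_j)$. Thus the specialized resolution computes the relative homology, and
\[
H^i(\Hom_\g(Y_{\bullet,j},V_j))\simeq H_i(\g,L;N_j\otimes\overline V_j)^*.
\]
By Theorem~\ref{thm_Kitagawa}, the dimensions of these spaces are bounded. Their ultraproduct is $H^i(\Hom_U(Y_\bullet,\VV))$, which is therefore finite-dimensional over~$\KK$.
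\end{proof}

\section{Proof of Theorem~\ref{thm_main}}\label{sect_proof}

\subsection{From factors to partial determinants}\label{subsec_factors}

Let $V_j$, $\mu_j$, and $M_j$ be as in \S\,\ref{subsec_setting}. Suppose that for every $j$ we are given a nonconstant divisor $P_j$ of the polynomial $\det_{M_j}$ on $\Mat_j(A_j)$, normalized by $P_j(1)=1$.

A matrix $x\in\Mat_n(\mathbb A_0)$ is represented by a sequence $x_j\in\Mat_n(A_s)$ for some fixed~$s$. Let $P(x)$ be the class of the sequence $P_j(x_j\oplus1_{j-n})$, which is defined for $j\ge\max(n,s)$. Being a divisor of $\det_{M_j}$, the polynomial $P_j$ depends only on the operator by which its argument acts. Hence $P$ is well defined, and it is a partial determinant on~$\mathbb A_0$.

The polynomial $\det_{M_j}$ is semi-invariant under left multiplication by the connected group $\mathrm{GL}_j(\CC)$, and therefore so is~$P_j$. Thus $P_j(gx)=(\det g)^{d_j}P_j(x)$ for some integer~$d_j$. Taking $g$ scalar gives $jd_j=\deg P_j>0$. Taking $g=t\oplus1_{j-1}$ shows that $\delta(\MM)$ is the class of $(d_j)$. In particular, $\MM$ is not null.

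By Proposition~\ref{prop_extension}, $P$ extends to a closed $*$-subalgebra $\cR\supset\mathbb A_0$.

\subsection{Assertion (a)}

Suppose that (a) fails for every~$r$. By Proposition~\ref{prop_elimination}(a), for every $j$ there is $(\pi_j,\mu_j)\in\Sigma(G,H)$ such that, for $M_j=M(\pi_j,\mu_j)$, the polynomial $\det_{M_j}$ on $\Mat_j(A_j)$ is a product $P_jP_j'$ of two nonconstant polynomials.

Construct $P$ and $\cR$ from the $P_j$ as in \S\,\ref{subsec_factors}. Then $P'=\det/P$ is a partial determinant on the same algebra~$\cR$, and on $\mathbb A_0$ it comes from the~$P_j'$. The corresponding functions $\delta$ and $\delta'$ satisfy $\delta+\delta'=\rk$, and both are positive on~$\MM$.

Apply Proposition~\ref{prop_atom} to $P$ and to~$P'$, and take the direct sum of the two resulting spaces. We get a projection $p\in\Mat_n(\cR)$ of finite rank with $\delta(p)>0$ and $\delta'(p)>0$.

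By Corollary~\ref{crl_density} we have $\mathbb A=\EE$. Proposition~\ref{prop_resolvent} now shows that $p\Mat_n(\cR)p$ is the full matrix algebra $\End_\KK(p\MM^n)$. Write $p$ as a sum of orthogonal idempotents of rank one in this algebra. By Lemma~\ref{lemma_basic}(c), the function $\delta$ takes the same value on all of them, and so does~$\delta'$. These two values are nonnegative hyperintegers with sum~$1$. Hence $\delta(p)=0$ or $\delta'(p)=0$, a contradiction.

\subsection{Assertion (b)}

Suppose that (b) fails for every~$r$. If $A_r$ contains generators of $Z(\g)$ and $Z(\h)$, then the equality $D_{\pi,\mu}=D_{\pi',\mu'}$ implies that $\mu=\mu'$ and that $\pi$ and $\pi'$ have the same infinitesimal character. By Proposition~\ref{prop_elimination}(b), for every $j$ we therefore find $\mu_j$ and two representations $\pi_j\ne\pi_j'$ with the same infinitesimal character such that the determinants of $M(\pi_j,\mu_j)$ and $M(\pi_j',\mu_j)$ coincide on $\Mat_j(A_j)$. Denote this common polynomial by~$P_j$.

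Put $V_j=V_{\pi_j}\oplus V_{\pi_j'}$ and $M_j=M(V_j,\mu_j)$. Then $P_j^2=\det_{M_j}$. By \S\,\ref{subsec_factors} and Proposition~\ref{prop_extension}, we obtain a partial determinant $P$ on a closed $*$-subalgebra $\cR\supset\mathbb A_0$ such that $P^2=\det$ and $\MM$ is not null. In particular, $2\delta=\rk$.

Proposition~\ref{prop_atom} gives a nonzero projection $p\in\Mat_n(\cR)$ of finite rank. The space $\MM^n$ is the sum of two subspaces, which come from the $\pi_j$ and from the~$\pi_j'$. Choose a vector $v$ in one of them with $pv\ne0$. By Corollary~\ref{crl_density}, the operator $vv^*$ lies in $\Mat_n(\mathbb A)$. By Proposition~\ref{prop_resolvent}, the operator $pvv^*p$ lies in $\Mat_n(\cR)$. A scalar multiple of it is a projection $q$ of rank one, and then $2\delta(q)=1$. This is impossible, and the proof of Theorem~\ref{thm_main} is complete. \qed

\end{document}
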